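# Weighted relations determine generalized species

Claude

*Autonomous unpublished manuscript*

## Abstract

Clairambault and Forest proved that the weighted relational model computes the cardinalities of the generalized species of a simply-typed λ-term, up to a symmetry factor. We strengthen this in two ways, for a calculus with sums and recursive types that includes the untyped λ-calculus.

First, we give the corresponding formula for the number of witnesses fixed by an arbitrary group of symmetries. Their theorem is the case of the trivial group. Second, we prove a converse: when its coefficients are finite, the ordinary weighted relational semantics of a term determines its species up to natural isomorphism, and even determines its nondeterministic Böhm tree. This holds with a one-point ground type, and the finiteness hypothesis cannot be dropped.

## 1. Previous results and new results

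The model of generalized species [2] assigns to a term Γ ⊢ M : A a set of witnesses E(M)(γ;a) for each pair of points γ, a. The finite group Aut(γ) × Aut(a) acts on this set. The weighted relational model [3] assigns only a number W₁(M)(γ;a) ∈ ℕ ∪ {∞}.

**Counting.** Clairambault and Forest [1] proved that, for pure simply-typed terms,

$$|E(M)(\gamma;a)| = m_-(\gamma)\,m_+(a)\,W_1(M)(\gamma;a), \tag{1}$$

where $m_\pm$ count positive and negative symmetries. They left effects, the untyped case and the link with Taylor expansion for future work. Tsukada, Asada and Ong [5] give a related passage from species to matrices for typed languages with effects.

Witnesses have been described syntactically [4, 6] and by games [7]. Constraints on their stabilizers are studied in [8], and are used in [9] to characterize definability in multiplicative linear logic with MIX. To my knowledge, the existing numerical comparisons do not compute the group action.

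**Injectivity.** With a one-point ground type, the unweighted relational model is injective on finite total Böhm trees but not on infinite partial ones. Both facts are due to Blondeau-Patissier and Clairambault [10]. Tsukada and Ong [11] obtain injectivity using an infinite ground set. For untyped deterministic or probabilistic terms, relational and weighted models are known to characterize extensional Böhm tree equality [12, 13, 14]. Those results rely on untyped separation, which is unavailable at simple types over one point.

**New results.** Section 3 defines, for every group G, a weighted relational semantics $W_G$ with coefficients in ℕ ∪ {∞}. It is defined by induction on terms, without witnesses or division. For G = 1 it is the usual semantics.

> **Theorem A.** For every term M, every group G, and all actions of G on points γ and a,
> $$|E(M)(\gamma;a)^G| = m_-(\gamma)\,m_+(a)\,W_G(M)(\gamma;a),$$
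> where $m_\pm$ are the equivariant symmetry degrees of Section 3.

> **Theorem B.** Let Γ ⊢ M, N : A, and suppose that all coefficients of W₁(M) are finite. The following are equivalent:
>
> 1. W₁(M) = W₁(N).
> 2. E(M) and E(N) are naturally isomorphic.
> 3. The η-long nondeterministic Böhm trees of M and N are isomorphic.

The hypothesis of Theorem B holds for every sum-free term, including terms with recursion. More generally, it holds whenever the Böhm tree offers finitely many alternatives at each position.

We also obtain the Taylor expansion formula anticipated in [1], and a formula for the number of resource terms at a point, which W₁ does not count. Section 7 shows that Theorem B needs finiteness, and that no single finitely generated group suffices in Theorem A to recover the action at a given point.

## 2. Terms and species

### Terms and points

Types are possibly infinite trees built from o and →. A type A is determined by its finite or infinite list of argument types A₁, A₂, …. Contexts are finite or countable. Terms are finite and explicitly typed:

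$$M,N ::= x \mid \lambda x.M \mid MN \mid M+N \mid 0.$$

The type U = U → U gives the untyped calculus. The type R = R → A gives a fixed-point combinator Y at A.

A *point* of A is, inductively, a finite family $(j_i,a_i)_{i\in I}$ in which $a_i$ is a point of $A_{j_i}$. Thus a point is a finite rooted tree with labelled edges. The type o has just the empty point ∗.

A *bag* of A is a finite family of points of A. A *point of a context* Γ is a finite family $(x_i,a_i)$, where $x_i$ is a variable of Γ and $a_i$ is a point of its type.

An isomorphism of families is a label-preserving bijection of index sets together with isomorphisms of corresponding members. All automorphism groups are finite.

We write a° for the point a regarded as the labelled family of its members. This distinction will carry a change of polarity. A point of A → B is written μ ⊸ b, where the bag μ consists of the members labelled 1, and b consists of the others with their labels shifted.

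### The species semantics

Identify each groupoid with its opposite by inversion, and interpret o by the terminal groupoid. The standard species interpretation [2, 4, 6] unfolds as follows. We index families by finite sets instead of using sequences. Isomorphisms act by transport.

- E(x)(γ;a) is the set of isomorphisms c → a if γ consists of the single member (x,c). Otherwise it is empty.
- E(λx.M)(γ; μ ⊸ b) = E(M)(γ + x:μ; b).
- E(M+N) = E(M) ⊔ E(N), and E(0) = ∅.

For application, let $\mu=(a_i)_{i\in I}$ be a bag and put

$$E^!(N)(\delta;\mu)=\bigsqcup_{\delta=\sqcup_i\delta_i}\ \prod_{i\in I}E(N)(\delta_i;a_i),$$

$$Z_\mu=\bigsqcup_{\gamma=\gamma'\sqcup\delta}E(M)(\gamma';\mu\multimap b)\times E^!(N)(\delta;\mu).$$

The decompositions are decompositions of index sets, with empty parts allowed. Then

$$E(MN)(\gamma;b)=\bigsqcup_{[\mu]}Z_\mu/\operatorname{Aut}(\mu), \tag{2}$$

with one summand for each isomorphism class of bags.

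### The quotient is free

The next lemma plays the role of thinness in [1] and of stability in [8]. We prove it using the three-element Sugihara monoid, which handles recursive types directly.

Give {−1 < 0 < 1} the commutative operation ⊗ in which 0 is the unit, −1 is absorbing, and 1 ⊗ 1 = 1. It is associative and monotone. A product is 0 only when all its factors are 0. Checking the three values of u gives

$$s\otimes u\le w\iff s\le-(u\otimes -w). \tag{3}$$

Define signs of automorphisms by induction on trees. For an automorphism σ of a family, let $\operatorname{sg}(\sigma)=\bigotimes_i\epsilon_i$, where

- $\epsilon_i=1$ if σ moves the index i;
- $\epsilon_i=\operatorname{sg}(\sigma_i)$ if σ fixes i and acts on that member by $\sigma_i$.

For an automorphism h of a point, let sg(h) = −sg(h°).

Signs are invariant under conjugation by isomorphisms. By induction, only identities have sign 0. Also,

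$$\operatorname{sg}(\sigma\multimap h)=-(\operatorname{sg}(\sigma)\otimes-\operatorname{sg}(h)). \tag{4}$$

**Lemma 1.** If (g,h) ∈ Aut(γ) × Aut(a) fixes an element of E(M)(γ;a), then sg(g) ≤ sg(h). Moreover, every action of Aut(μ) in (2) is free.

*Proof.* We use induction on M. For a variable, the only component of g is conjugate to h. Sums and 0 are immediate. Abstraction follows from (3) and (4).

For application, some triple (g,h,σ) fixes an element of $Z_\mu$. Then g preserves γ′ and δ. The induction hypothesis for the function, with (3) and (4), gives

$$\operatorname{sg}(g|_{\gamma'})\otimes\operatorname{sg}(\sigma)\le\operatorname{sg}(h).$$

Group the factors of $\operatorname{sg}(g|_\delta)$ according to the parts $\delta_i$. If σ fixes i, their product is at most $\operatorname{sg}(\sigma_i)$, by the induction hypothesis for the argument. If σ moves i, their product is at most 1. Hence

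$$\operatorname{sg}(g|_\delta)\le\operatorname{sg}(\sigma).$$

The two inequalities give sg(g) ≤ sg(h). When g and h are identities, they give 0 ≤ sg(σ) ≤ 0. Then σ is the identity, which proves freeness. ∎

## 3. The equivariant counting theorem

### Symmetry degrees

A *G-point* is a point a with a homomorphism G → Aut(a). Define G-bags and G-points of contexts in the same way. Write $\operatorname{Aut}_G$ for the group of automorphisms commuting with G.

A family with a G-action splits into orbits of indices. Choosing an index in an orbit gives its stabilizer H, which has finite index in G, and an H-point c. The orbit is recovered from (H,c) by induction from H to G. Write $[H,c]_G$ for its isomorphism class. Up to isomorphism, a G-bag is a finite multiset of such classes.

For a possibly labelled G-family μ, let ζ(μ) be the number of permutations of its index set induced by $\operatorname{Aut}_G(\mu)$. Define, by induction on trees and for all groups at once,

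$$m_-(\mu)=\zeta(\mu)\prod_{[H,c]\in\mu}m_-(c),\qquad m_+(\mu)=\prod_{[H,c]\in\mu}m_+(c),\qquad m_\pm(a)=m_\mp(a^\circ).$$

Each product has one factor per orbit, and c is regarded as an H-point. For G = 1, ζ(μ) is the product of the factorials of the multiplicities in μ, and these are the symmetry degrees of [1].

The equivariant automorphisms fixing every index form the group $\prod_{[H,c]\in\mu}\operatorname{Aut}_H(c)$. By induction, for both points and families,

$$m_+\,m_-=|\operatorname{Aut}_G|. \tag{5}$$

Automorphisms preserve labels, so the degrees are multiplicative over distinct labels. In particular,

$$m_+(\mu\multimap b)=m_-(\mu)\,m_+(b),\qquad m_-(\gamma+x{:}\mu)=m_-(\gamma)\,m_-(\mu). \tag{6}$$

### The weighted semantics

For each variable x, take an indeterminate $x_{[H,c]_G}$ for each orbit class at the type of x. Isomorphism classes of G-points γ of the context correspond to monomials $\mathsf x^\gamma$. We use formal series with coefficients in [0,∞], where 0·∞ = 0.

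For H of finite index in G, let $\operatorname{ind}_H^G$ be the substitution

$$x_{[K,c]_H}\longmapsto x_{[K,c]_G}.$$

For every group G and G-point a, define a series $W_G(M)_a$ by induction on M:

$$
\begin{aligned}
W_G(x)_a&=x_{[G,a]_G},\\
W_G(0)_a&=0,\\
W_G(M+N)_a&=W_G(M)_a+W_G(N)_a,\\
W_G(\lambda x.M)_{\mu\multimap b}&=[x^\mu]\,W_G(M)_b,\\
W_G(MN)_b&=\sum_{[\mu]}W_G(M)_{\mu\multimap b}\prod_{[H,c]\in\mu}\operatorname{ind}_H^G W_H(N)_c .
\end{aligned}\tag{7}
$$

Here $[x^\mu]$ extracts a coefficient in the indeterminates belonging to x. The last sum is over isomorphism classes of G-bags. Representatives (H,c) may be chosen arbitrarily, since the proof below shows that the result does not depend on them.

Let $W_G(M)(\gamma;a)$ be the coefficient of $\mathsf x^\gamma$ in $W_G(M)_a$.

For G = 1, (7) is the power-series presentation of the weighted relational model [3]. For G = ℤ, orbits are cycles and induction multiplies their lengths. The application clause is then a higher-order form of the plethysm of Pólya and Joyal [15].

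### Proof of Theorem A

Let S be a functor from G-points of the context to sets. Put

$$\langle S\rangle=\sum_{[\gamma]}\frac{|S(\gamma)|}{m_-(\gamma)}\,\mathsf x^\gamma
=\sum_{[(\gamma,e)]}\frac{m_+(\gamma)\,\mathsf x^\gamma}{|\operatorname{Aut}_G(\gamma,e)|}.$$

The second sum is over isomorphism classes of pairs with e ∈ S(γ). The equality follows from (5) and the orbit–stabilizer formula, also when S(γ) is infinite.

Thus ⟨S⟩ is the groupoid cardinality [16] of the groupoid of pairs, with weight $m_+(\gamma)\mathsf x^\gamma$. This weight is the product of the factors $m_+(c)\,x_{[H,c]}$ over the orbits of γ.

We need three facts.

**(a) Products.** Suppose that

$$S(\gamma)=\bigsqcup_{\gamma=\gamma_1\sqcup\gamma_2}S_1(\gamma_1)\times S_2(\gamma_2),$$

over G-stable decompositions. The groupoid of pairs for S is equivalent to the product of those for S₁ and S₂, and weights multiply. Hence ⟨S⟩ = ⟨S₁⟩⟨S₂⟩.

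**(b) Bags.** For every G-bag μ,

$$\big\langle E^!(N)(-;\mu)^G\big\rangle=\prod_{[H,c]\in\mu}\operatorname{ind}_H^G\big\langle E(N)(-;c)^H\big\rangle .$$

The empty case is clear, so by (a) we may assume that μ is a single orbit. Let i₀ be an index with stabilizer H and member c.

A fixed element consists of a decomposition $\delta=\sqcup_i\delta_i$ and witnesses $e_i$ such that $g\delta_i=\delta_{gi}$ and $g\cdot e_i=e_{gi}$. Restriction to $(\delta_{i_0},e_{i_0})$ is an equivalence onto the groupoid of H-points with an H-fixed witness. Its inverse takes

$$\delta=G\times_H\delta_{i_0},\qquad e_{gi_0}=g\cdot e_{i_0}.$$

Each orbit $[K,c']_H$ of $\delta_{i_0}$ becomes one orbit $[K,c']_G$ of δ. The weight therefore changes exactly by $\operatorname{ind}_H^G$.

**(c) Free quotients.** Let Z be a (G × K)-set on which the finite group K acts freely. For a homomorphism ρ : G → K, let $Z^\rho$ be the set of elements fixed by all (g,ρ(g)).

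An element of Z lies over $(Z/K)^G$ exactly when it belongs to some $Z^\rho$. Indeed, freeness determines each ρ(g) uniquely, and this uniqueness makes ρ a homomorphism. Hence

$$|(Z/K)^G|=\frac1{|K|}\sum_\rho|Z^\rho|=\sum_{[\rho]}\frac{|Z^\rho|}{|C_K(\rho)|}.$$

The last sum is over conjugacy classes, and $C_K(\rho)$ is the centralizer of the image. For K = Aut(μ), these classes are the isomorphism classes of G-bags with underlying bag μ. The centralizers are their groups $\operatorname{Aut}_G$.

Now put

$$F_G(M)_a=\frac{\langle E(M)(-;a)^G\rangle}{m_+(a)}.$$

The theorem says that $F_G=W_G$. It suffices to check that F satisfies (7).

Sums and 0 are immediate, and abstraction follows from (6).

For a variable, the fixed set is empty unless γ ≅ (x,a) equivariantly. In that case it has $|\operatorname{Aut}_G(a)|$ elements, and $m_-(\gamma)=m_-(a)$. By (5), the coefficient is 1.

For application, Lemma 1 lets us apply (c) to (2). Using (a) and (b), we get

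$$m_+(b)\,F_G(MN)_b=\sum_{[\mu]}\frac{m_+(\mu\multimap b)\,m_+(\mu)}{|\operatorname{Aut}_G(\mu)|}\;F_G(M)_{\mu\multimap b}\prod_{[H,c]\in\mu}\operatorname{ind}_H^G F_H(N)_c.$$

By (5) and (6), each fraction equals $m_+(b)$. Cancelling this positive integer gives the last clause of (7). ∎

**Scalars.** The theorem extends to terms t·M, where t is an indeterminate. Put E(t·M) = E(M), and count each witness with the product of the scalars it uses. Put $W_G(t\cdot M)=t\,W_G(M)$ and $\operatorname{ind}_H^G(t)=t^{[G:H]}$. The only change in the proof is in (b), where an orbit contains [G:H] witnesses of equal weight. Substituting probabilities for the indeterminates covers probabilistic choice.

**Corollary 2.** Fix points γ and a, and let K = Aut(γ) × Aut(a).

1. If W₁(M)(γ;a) is finite, then the numbers $W_H(M)(\gamma;a)$ for H ≤ K determine the K-set E(M)(γ;a) up to isomorphism.
2. In all cases,
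$$|E(M)(\gamma;a)/K|=\sum_{[\gamma',a']}\frac{W_{\mathbb Z}(M)(\gamma';a')}{m_+(\gamma')\,m_-(a')},$$
summed over the isomorphism classes of ℤ-actions on (γ,a).

*Proof.* Burnside's theorem on marks says that a finite K-set X is determined by the numbers $|X^H|$. With Theorem A, this gives the first claim. For the second, use $|X/K|=\sum_{[g]}|X^g|/|C_K(g)|$, Theorem A and (5). ∎

## 4. Witnesses and Böhm forests

This section proves the form of the approximation theorem needed for Theorem B. Related results appear in [4, 20]. The size argument follows de Carvalho [17].

### Forests

A *forest* T in a context Δ is, coinductively, a countable family of nodes, called its roots. A node v has a head variable y in Δ. For each argument type $B_j$ of y, it has an argument $\lambda\vec z.T_{v,j}$. Here $\vec z$ lists fresh variables for the arguments of $B_j$, and $T_{v,j}$ is a forest in $\Delta,\vec z$.

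Isomorphisms are bijections of nodes preserving this structure, up to renaming bound variables. Multiplicities of nodes therefore matter.

A head context has the form $\mathcal H=\lambda\vec x.[\ ]N_1\cdots N_m$. Head reduction has the steps

$$\mathcal H[(\lambda x.P)Q]\to\mathcal H[P[Q/x]],\qquad \mathcal H[P+Q]\to\mathcal H[P],\qquad\mathcal H[P+Q]\to\mathcal H[Q].$$

The last two count as distinct steps even when P = Q.

For Γ ⊢ M : A, take fresh variables $\vec z$ for the arguments of A. The forest BT(M), in the context $\Gamma,\vec z$, has one root for each head reduction path

$$M\to^* h=\lambda z_1\ldots z_n.\,yN_1\cdots N_m.$$

Put $N_{m+i}=z_{n+i}$ for the remaining arguments of A. The root has head y and argument forests $\mathrm{BT}(N_j)$. This is the η-long nondeterministic Böhm tree in Theorem B.

### Diagrams

A *1-term* is a variable. An *(n+1)-term* is a well-typed expression $y(B_1,B_2,\ldots)$, where each $B_j$ is a finite multiset of abstractions $\lambda\vec z.t$ of n-terms.

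The truncation $v|_1$ of a node is its head. The truncation $v|_{n+1}$ records its head and the n-truncations of the roots of its arguments. Terms are truncated in the same way. We use n > 1 only for finite types and finitely branching forests.

An *n-diagram* over Δ has a finite set of *calls* and a finite set of *ports*, including a root port q₀, with the following data.

- Each port q owns a list $\vec z_q$ of typed variables. These lists are disjoint, and q₀ owns Δ.
- Each call p has a label $t_p$, an n-term whose free variables are owned by ports. A *slot* is a pair (p,j), where j is an argument position of the head of $t_p$.
- Each port q ≠ q₀ is attached to a slot. The list $\vec z_q$ has one variable for each argument of that slot's type.

A term *mentions* q if it has a free variable owned by q.

A *linking* is a bijection π from ports to calls with two properties:

1. The edges q → π(q), together with the edges from each call to its attached ports, form a tree rooted at q₀.
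2. Every port mentioned by $t_p$ is an ancestor of p.

A *witness for T* on the diagram is a linking together with the following choices, made from the root downwards. Put $T_{q_0}=T$. At each port q, choose a root v of $T_q$ with $v|_n=t_{\pi(q)}$. For each port q′ attached to (π(q),j), put $T_{q'}=T_{v,j}$, renaming the variables bound at this argument to $\vec z_{q'}$.

Write $c_T(D)$ for the number of witnesses for T on D.

A point of Δ, viewed as a tree, is a 1-diagram. Its vertices of even depth are ports and those of odd depth are calls. Its edge labels specify the head variables and the slots. Conversely, a 1-diagram with a linking comes from a point. Indeed, passing from a call to the owner of its head, or from a port to the call it is attached to, moves up the linking and so eventually reaches q₀.

Write $\gamma+\vec z{:}a$ for the point obtained by adding to γ the members of a°, with each label j replaced by $z_j$.

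**Proposition 3.** The set E(M)(γ;a) is naturally isomorphic to the set of witnesses for BT(M) on $\gamma+\vec z{:}a$.

*Proof.* Give each element of E(M) a size. Variables have size 0, abstraction preserves size, a sum adds 1, and an application adds 1 to the total size of its components.

There is a natural isomorphism E((λx.P)Q) ≅ E(P[Q/x]) that lowers size by one. An element on the left is a witness of P with a witness of Q for each resource assigned to x, modulo isomorphism of those resources. The isomorphism is defined by induction on P.

- For P = x, transport the single witness of Q along the given isomorphism.
- For another variable, the bag assigned to x is empty.
- Abstractions, sums and 0 are immediate.
- For P = P₁P₂, both sides consist of a witness of P₁, a family of witnesses of P₂, and a witness of Q for each x-resource used by any of these. The context is distributed among them, and intermediate bags are taken up to isomorphism. The two sides only group these data differently.

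Each case preserves size, apart from the outer application that is removed.

The hole of a head context is used exactly once in every witness. So this isomorphism extends to head contexts, and $E(\mathcal H[P+Q])\cong E(\mathcal H[P])\sqcup E(\mathcal H[Q])$. Both lower size by one. Also, $E(\mathcal H[0])$ is empty. Every witness therefore follows a unique finite head reduction path, and

$$E(M)\cong\bigsqcup_{M\to^*h}E(h). \tag{8}$$

Let h be as in the definition of BT, and put $\theta=\gamma+\vec z{:}a$. We claim that

$$E(h)(\gamma;a)\cong\bigsqcup_{r}\ \bigsqcup_{\theta\setminus r=\sqcup_q\theta_q}\ \prod_qE(N_{j_q})(\theta_q;c_q), \tag{9}$$

where r ranges over the members of θ labelled y, and $(j_q,c_q)_q$ is the point of r.

To see this, unfold the n abstractions and m applications. The witness for y is an isomorphism from the point of r to μ₁ ⊸ ⋯ ⊸ μₘ ⊸ b, where b is what remains of a. The quotients in (2) let us identify each μⱼ, uniquely, with the corresponding part of the point of r. What remains is an isomorphism between the rest of that point and b. This is exactly the data in the factors of (9) with $j_q>m$.

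Witnesses for BT(M) satisfy the same recursion. Choose a root of BT(M) and the call r = π(q₀). Every vertex lies below its parent in θ in the linking. Hence the part below a port q of r consists of $c_q$ and a set $\theta_q$ of whole members of θ∖r. That part is a witness for $\mathrm{BT}(N_{j_q})$ on $\theta_q+\vec z_q{:}c_q$.

These points have fewer calls, and all the decompositions commute with isomorphisms. Induction on the number of calls completes the proof. ∎

## 5. Recovering a forest from its witness counts

The main step shows that counts on n-diagrams determine counts on (n+1)-diagrams. We attach many additional leaves to a diagram. Their generating series is an exponential whose exponent records one further level of the forest.

Using repeated arguments to expose structure is an idea from [10]. The iteration resembles the relation between colour refinement and tree homomorphism counts [21]. Here, however, each count is summed over all linkings, and bound variables must also be recovered.

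**Lemma 4.** Let Δ be a finite context of finite types. Let T and T′ be forests in Δ with finitely many nodes at each depth. If $c_T=c_{T'}$ on all n-diagrams, then $c_T=c_{T'}$ on all (n+1)-diagrams.

*Proof.* All counts are finite. Put $d=c_T-c_{T'}$, and suppose that d is nonzero on some (n+1)-diagram with ℓ calls. Any such diagram has ℓ ports, and ℓ ≥ 1.

Call a port *named* if it is the root or is mentioned by a label. Among the (n+1)-diagrams with ℓ calls and d ≠ 0, choose D₀ with the most named ports. Let C be its set of calls, R its set of named ports, and $u^0=(u^0_p)_{p\in C}$ its labels.

Let S be the n-diagram with calls C, ports R and labels $t_p=u^0_p|_n$.

**Step 1: test diagrams and a generating series.** Introduce indeterminates describing additions to S. Below, s ranges over the slots of S.

- $\alpha_s$ adds a port attached to s. Call it a *plain* port.
- $\beta_t$ adds a call labelled t, where t is an n-term mentioning only ports of R.
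- $\beta_{s,\tau}$ adds a port attached to s, owning a fresh copy of $\vec z$, together with a call labelled t. Here $\tau=\lambda\vec z.t$ is an abstraction of an n-term that fits the slot s and mentions only ports of R, and some variable of $\vec z$ is free in t. Call the new port and call *partners*.

For a monomial w, let $S_w$ be the n-diagram obtained by making one addition for each factor of w. No port is attached to a new call.

Say that w is *good* if each non-root port of R is mentioned either by some $t_p$ with p ∈ C, or by the labels of at least two new calls.

Let $\mathcal U$ be the set of families $u=(u_p)_{p\in C}$ of (n+1)-terms that mention only ports of R and satisfy $u_p|_n=t_p$. For a slot s = (p,j), write $B_s(u)$ for the j-th multiset of $u_p$. Put

$$Q_u=\sum_s\ \sum_{\tau\in B_s(u)}\xi_{s,\tau},\qquad
\xi_{s,\lambda\vec z.t}=\begin{cases}\alpha_s\beta_t&\text{if no variable of }\vec z\text{ is free in }t,\\ \beta_{s,\lambda\vec z.t}&\text{otherwise,}\end{cases}$$

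where the inner sum respects multiplicities.

Each $Q_u$ is a linear form in the β's, with coefficients polynomial in the α's. Distinct u give distinct $Q_u$, because the heads are fixed and $Q_u$ records every $B_s(u)$.

For a vector $e=(e_s)$ of natural numbers, let D(u,e) be the (n+1)-diagram with calls C, labels u, the ports R, and $e_s$ further ports at each slot s. Define

$$F_u=\sum_e d(D(u,e))\,\frac{\alpha^e}{e!},\qquad \Psi=\sum_{u\in\mathcal U}F_u\exp(Q_u).$$

Only finitely many pairs (u,e) contribute, since a diagram with a witness has ℓ ports and its labels come from nodes of depth at most ℓ. So each $F_u$ is a polynomial and the sum defining Ψ is finite. Moreover $F_{u^0}\ne0$, because D₀ is one of the diagrams D(u⁰,e).

**Step 2: for every good monomial w,**

$$d(S_w)=w!\,[w]\Psi, \tag{10}$$

where w! is the product of the factorials of the exponents of w.

In a witness on $S_w$, the new calls are leaves. Since C is nonempty, π(q₀) ∈ C. Put P = π⁻¹(C), and delete the new calls and the ports outside P. Label each p ∈ C with the (n+1)-truncation $u_p$ of its chosen node. This gives a witness on an (n+1)-diagram D[P,u] with calls C and ports P.

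Conversely, consider any set P of ports containing q₀, and any labels u that refine $(t_p)$ and mention only ports of P. Each witness on D[P,u] extends to $S_w$ in exactly

$$\varepsilon(P,u)=\sum_\pi\ \prod_{q\notin P}\big(\text{multiplicity of }\lambda\vec z_q.t_{\pi(q)}\text{ in }B_{s(q)}(u)\big)$$

ways. Here s(q) is the slot of q, and π ranges over the bijections from the ports outside P to the new calls. This number does not depend on the forest. Therefore

$$d(S_w)=\sum_{P,u}d(D[P,u])\,\varepsilon(P,u). \tag{11}$$

Consider a nonzero summand and a bijection π contributing to it. The formula for ε shows:

(∗) If the label of π(q′) mentions a port q ≠ q′, then u mentions q.

Let q be a non-root port of R. If some $t_p$ with p ∈ C mentions q, then so does $u_p$. Otherwise, since w is good, two new calls mention q. At least one of them is π(q′) with q′ ≠ q, so u mentions q by (∗).

Thus R ⊆ P, and all ports of R are named in D[P,u]. By the maximality of D₀, no other port is named. In particular, $u\in\mathcal U$.

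Since u mentions no partner port, (∗) forces each partner call to be matched with its own partner port. Hence P∖R consists of plain ports. If it has $e_s$ ports at slot s, then D[P,u] ≅ D(u,e).

Now fix $u\in\mathcal U$ and e, and sum ε(P,u) over these sets P. Treating the factors of w as distinct, this sum counts the following operations:

1. Choose $e_s$ of the factors $\alpha_s$, for each s.
2. Match the remaining α-factors bijectively with the factors of the form $\beta_t$.
3. Weight each matched pair, and each factor $\beta_{s,\tau}$, by its coefficient in $Q_u$.

By the Leibniz rule, the result is

$$w!\,[w]\left(\frac{\alpha^e}{e!}\exp Q_u\right).$$

Substituting into (11) proves (10).

**Step 3: independence of exponentials.** By hypothesis, $d(S_w)=0$. So every good monomial has coefficient zero in Ψ.

Let J be the finite set of β-indeterminates occurring in $Q_{u^0}$. Each non-root port of R is mentioned by u⁰, either in a head or in a member of some $B_s(u^0)$. Therefore every monomial divisible by $\prod_{\beta\in J}\beta^2$ is good. It follows that

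$$0=\Big(\prod_{\beta\in J}\partial_\beta^2\Big)\Psi=\sum_u\Big(F_u\prod_{\beta\in J}(\partial_\beta Q_u)^2\Big)\exp(Q_u).$$

The coefficients in parentheses are polynomials in the α's alone. The coefficient for u⁰ is nonzero.

Give the α's real values at which this coefficient remains nonzero and the finitely many $Q_u$ remain distinct. This is possible because we need only avoid finitely many proper algebraic subsets. We obtain a nontrivial linear relation among exponentials of distinct real linear forms in the β's.

No such relation exists. Restricting to a line on which the forms are distinct and differentiating at 0 gives an invertible Vandermonde system. This contradiction proves the lemma. ∎

**Theorem 5.** Let T and T′ be forests in any context Δ. If $c_T(\theta)=c_{T'}(\theta)<\infty$ for every point θ of Δ, then T ≅ T′.

*Proof.* Give the variables of Δ the addresses (1), (2), …. If a variable has address κ, give its j-th argument position the address κj. Give the i-th variable bound at that position the address κji. An address is *k-small* if its length and all its entries are at most k.

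Keeping only k-small addresses gives a finite context $\Delta^{(k)}$ of finite types. Obtain $T^{(k)}$ by deleting all other binders and argument positions, and all nodes whose head is not k-small. Everything below a deleted argument position or node is also deleted.

On points of $\Delta^{(k)}$, the forests $T^{(k)}$ and T have the same witnesses. The same holds for T′.

Each node of $T^{(k)}$ at depth n determines a witness whose linking is the path to that node. Distinct nodes determine nonisomorphic witnesses. Up to isomorphism, $\Delta^{(k)}$ has finitely many points with n calls and n ports, and each has finitely many witnesses. So $T^{(k)}$ has finitely many nodes at each depth, as does $T'^{(k)}$.

The two restricted forests have equal counts on all 1-diagrams, since any 1-diagram with a linking is a point. By Lemma 4, they have equal counts on n-diagrams for every n.

Consider the n-diagram with only the root port and one call, labelled t. Its witnesses are the roots whose n-truncation is t. Hence the restricted forests are isomorphic when cut at any finite depth.

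Let $T_k$ be $T^{(k)}$ cut at depth k, and define $T'_k$ similarly. The sets of isomorphisms $T_k\to T'_k$ are finite and nonempty, and restriction makes them an inverse system. König's lemma gives a compatible sequence of isomorphisms. Since the $T_k$ exhaust T and the $T'_k$ exhaust T′, their union is an isomorphism T → T′. ∎

**Proof of Theorem B.** Proposition 3 gives (3) ⇒ (2). Theorem A with G = 1 gives (2) ⇒ (1). Under (1), Theorem A and Proposition 3 show that BT(M) and BT(N) have equal finite witness counts at every point. Theorem 5 then gives (3). ∎

A point has finitely many linkings. So the finiteness hypothesis holds whenever every forest occurring in BT(M) has finitely many roots. For a sum-free term, each has at most one root.

## 6. Taylor coefficients

A *normal η-long resource term* is a finite expression $s=y(B_1,B_2,\ldots)$, where the $B_j$ are finite multisets of abstractions of such terms and almost all are empty. These terms are the isomorphism classes of points equipped with a linking; compare [11, 19]. Write pt(s) for the underlying point.

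Following Ehrhard and Regnier [18], define the Taylor expansion of a forest coefficientwise by

$$\mathcal T(T)=\sum_{v\text{ root}}y_v\big(\exp(\lambda\vec z.\mathcal T(T_{v,1})),\ \exp(\lambda\vec z.\mathcal T(T_{v,2})),\ldots\big).$$

Here $y_v$ is the head of v, and $\exp S=\sum_k[S,\ldots,S]/k!$, with k copies of S, is expanded multilinearly.

**Corollary 6.** For every term M, typed or untyped,

$$W_1(M)(\gamma;a)=m_+(\gamma)\,m_-(a)\sum_{\operatorname{pt}(s)\cong\gamma+\vec z:a}\mathcal T(\mathrm{BT}(M))_s.$$

If M is sum-free, the number of nonzero terms in this sum is given by Corollary 2(2).

*Proof.* Let h(s,T) count the witnesses for T having a fixed linking that represents s. Suppose that the distinct members of the bags of s are $s_i$, in position $j_i$ and with multiplicity $n_i$. Then

$$h(s,T)=\sum_v\prod_i h(s_i,T_{v,j_i})^{n_i},\qquad|\operatorname{Aut}s|=\prod_i n_i!\,|\operatorname{Aut}s_i|^{n_i},$$

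where v ranges over the roots with the same head as s. By induction, $\mathcal T(T)_s=h(s,T)/|\operatorname{Aut}s|$.

Put K = Aut(γ) × Aut(a). By orbit–stabilizer, exactly |K|/|Aut s| linkings represent s. Proposition 3 therefore gives

$$|E(M)(\gamma;a)|=|K|\sum_s\mathcal T(\mathrm{BT}(M))_s.$$

Theorem A and (5) give the stated formula.

For a sum-free term, h(s,BT(M)) is 0 or 1. The K-orbits of witnesses are then exactly the resource terms with nonzero coefficient. ∎

## 7. Sharpness

### Theorem B needs finite coefficients

Take f : o → o and h : o → o → o. Put

$$F=\mathsf Yf,\qquad M_1=h\,F\,F,\qquad M_2=h\,F\,(f\,0)+h\,(f\,0)\,F.$$

A point with a witness for either term has one call to h, with k and l ports in its two slots. It also has n calls to f, with d₁, …, dₙ ports. For both terms, a witness exists exactly when

$$n=k+l+\sum_i d_i\qquad\text{and}\qquad(k+l>0\ \text{ or }\ n=0).$$

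Necessity follows by counting ports and using connectedness. For sufficiency, chain all calls with $d_i>0$ below one port of h, and fill the other ports with the calls having $d_i=0$.

Let ∞·M denote Y(λu.M+u), whose forest consists of countably many copies of BT(M). Then W₁(∞·M₁) = W₁(∞·M₂), since both are ∞ on the points just described and 0 elsewhere.

Now put w = f([f([ ])]), and consider the resource term h([w,w],[w,w,w]). Let ℤ permute each of its two outer bags cyclically. This gives a ℤ-point with a fixed witness for M₁.

A witness for M₂ must put all five unary calls to f below the ports of a single slot of h. A fixed witness would thus give an equivariant map from the disjoint union of a 2-cycle and a 3-cycle to a single 2-cycle or a single 3-cycle. No such map exists.

Hence $W_{\mathbb Z}$ distinguishes ∞·M₁ from ∞·M₂, and their species are not isomorphic.

### No finitely generated group suffices at a single point

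Let G be finitely generated, and choose n > |Hom(G,ℤ/2)|. For an n-ary first-order variable f, put

$$M_{\rm even}=\sum_{\pi\in S_n\text{ even}}f\,x_{\pi1}\cdots x_{\pi n},\qquad M_{\rm odd}=\sum_{\pi\in S_n\text{ odd}}f\,x_{\pi1}\cdots x_{\pi n}.$$

Let γ have one call to f, with two ports in each slot, and two calls to each $x_i$. Its automorphism group is K = (ℤ/2)ⁿ × (ℤ/2)ⁿ.

The summand π contributes one orbit of size 2ⁿ, with stabilizer

$$\{(\epsilon,\epsilon'):\epsilon_j=\epsilon'_{\pi j}\text{ for all }j\}.$$

These subgroups are distinct and K is abelian. So the two terms give nonisomorphic K-sets at (γ;∗).

For any homomorphism (ρ,ρ′) : G → K, the summand π has 2ⁿ fixed points if $\rho_j=\rho'_{\pi j}$ for all j, and none otherwise. By the choice of n, two components of ρ′ coincide. Composing π with their transposition matches the even solutions with the odd ones.

The two terms therefore have equal $W_G$-coefficients for every G-action on this point. In particular, Theorem B is a global statement: the action at one point is recovered from the weights at other points.
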